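\documentclass[prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title{Susceptibility of the Nambu-Goto string on a dynamical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I determine the susceptibility index $\gamma_0$ of the Nambu-Goto string regularized by
dynamical triangulations. The action is the area, supplemented only by a large upper bound on
the length of edges. I prove that $\gamma_0=1/2$ in every dimension $d\geq2$ if all triangulations
of the sphere are summed over, and that $\gamma_0=2-d$ in every $d\geq4$ if loops are excluded.
The index is thus real in four dimensions and beyond the recently proposed barrier $d\approx5.2$,
but it does not take the value $-1/3$ of the (4,3) minimal model. In $d=-2$ the model is solved in
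closed form, and the result agrees with the KPZ formula rather than with its shifted version.
\end{abstract}

\maketitle

\section*{Introduction}

Counting surfaces is an old problem of string theory. The Nambu-Goto action weights a surface in
$d$ dimensions by its area alone, and the first question about such a sum is how many surfaces of
large area $A$ there are. For spherical topology the answer is expected to be of the form
$A^{\gamma_0-3}\e^{CA}$, which defines the string susceptibility index $\gamma_0$.

For the Polyakov string~\cite{Pol81} the index was found in the late 1980's by
Knizhnik, Polyakov and Zamolodchikov (KPZ) and by David, Distler and Kawai~\cite{KPZ}:
\begin{equation}
\gamma_0=1-\frac1{12}\Big[\frac{d_++d_-}2-d+\sqrt{(d_+-d)(d_--d)}\Big]
\label{kpz}
\end{equation}
with $d_-=1$ and $d_+=25$. It is complex in $d=4$. Makeenko has argued~\cite{Mak24}, using his
treatment of a four-derivative Liouville theory~\cite{Mak23}, that the Nambu-Goto string obeys
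\eqref{kpz} with $d_\pm=15\pm4\sqrt6$. The index would then be real up to $d\approx5.2$ and equal
to $-1/3$ in $d=4$, as for the critical Ising model on a dynamical lattice~\cite{Kaz86}.
This argument, recently reviewed in~\cite{Mak26}, truncates a derivative expansion and rests on an
ansatz for the renormalization.

Less is known nonperturbatively. Durhuus, Fr\"ohlich and Jonsson~\cite{DFJ} derived the
branched-polymer value $\gamma_0=1/2$ on the hypercubic lattice, assuming that the susceptibility
diverges, and simulations in $d=4$ are compatible with it~\cite{Bil}. The same value was obtained by
expanding about a mean field~\cite{AM21}. For triangulated surfaces, Ambj\o rn, Durhuus and
Fr\"ohlich~\cite{ADF} observed that the area action fails to suppress long thin spikes.
Degenerate phases of the Gaussian action were analyzed in the limit $d\to\infty$~\cite{larged}.
I know of no proof of a value of $\gamma_0$ for the area action in $d=4$.

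I show in this Letter that the spikes make the triangulated Nambu-Goto string solvable at fixed $d$.
Let the edges be no longer than $\ell$, and let $K$ be the string tension in units of $\ell^{-2}$.
The pure area action is approached as $K\to\infty$. Let $Z_V$ be the partition function of rooted
triangulations with $V$ vertices, so that $\gamma_0$ is defined by $Z_V\sim V^{\gamma_0-2}$ up to an
exponential. For every $K$ above a finite threshold $K_*(d)$, I prove
\begin{align}
Z_V&\simeq C\,z_c^{-V}V^{-3/2}, & \gamma_0&=\tfrac12
&&\text{(all triangulations, $d\geq2$)},\label{main1}\\
Z_V&\asymp y_c^{-V}V^{-d}, & \gamma_0&=2-d
&&\text{(loopless triangulations, $d\geq4$)}.\label{main2}
\end{align}
Here $\simeq$ means that the ratio tends to one, and $\asymp$ that it stays between two positive
constants. The same indices govern the distribution of the area. They are real with no upper
barrier in $d$, and in $d=4$ they equal $1/2$ and $-2$. I also solve the model in $d=-2$, where both
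versions of \eqref{kpz} are real and can be tested. All these statements concern the lattice
regularization; their scope is discussed at the end.

\section*{Area action on a dynamical lattice}

A triangulation $T$ is a connected graph drawn on the oriented sphere whose faces all have three
sides. It is rooted if an oriented edge is marked. Multiple edges are allowed. Loops, i.e.\ edges
with coinciding ends, are allowed in \eqref{main1} and forbidden in \eqref{main2}.
Each vertex has a position $X_v\in\mathbb R^d$, the edge $e$ has the vector $X_e$, and $A$ is the
sum of the areas of the flat triangles spanned by the faces. I set $\ell=1$, write $\theta$ for the
indicator of the unit ball, and normalize the Lebesgue measure by $\int\theta=1$. Then
\begin{equation}
Z_V=\sum_T\int \d X\,\prod_e\theta(X_e)\;\e^{-KA},
\label{Z}
\end{equation}
where the sum is over rooted triangulations with $V$ vertices and one vertex is held at the origin.

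As in~\cite{DFJ}, the surfaces will be cut along short cycles. I start with the loopless ensemble.
Opening the root edge gives a \emph{digon} $D$, a triangulated disk with two boundary edges that
join two vertices $a$ and $b$. A digon with $n$ inner vertices has $2n$ faces and $3n+1$ edges.
A single edge counts as the digon with $n=0$. Let $Z_D(x)$ be the integral in \eqref{Z} over the
inner vertices at $X_a=0$, $X_b=x$, and put
\begin{equation}
G(x)=\sum_D y^{n}Z_D(x)=\sum_{n\geq0}G_n(x)\,y^n,\qquad w_n=\int \d x\,G_n(x).
\end{equation}
Thus $w_0=1$, and $w_n$ is the loopless $Z_{n+2}$ for $n\geq1$. All functions of $x$ are radial and
are taken to vanish for $|x|>1$.

The edges joining $a$ to $b$ cut a digon into a sequence of \emph{pieces}, which are digons with
$n\geq1$ and no inner edge $ab$. Glue the two boundary edges of a piece into a root edge, and shrink
to a single edge every maximal digon that does not contain the root. What remains is a rooted
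triangulation $S$ without multiple edges, the \emph{core}. The piece is recovered uniquely by
substituting digons for the nonroot edges of $S$. The generating function $P$ of pieces therefore
obeys
\begin{equation}
G(x)=\frac1{1-P(x)},\qquad
P(x)=\sum_S y^{n}\int \d X\,\e^{-KA}\prod_{e\neq ab}G(X_e),
\label{SD}
\end{equation}
where now $n\geq1$ counts the vertices of $S$ other than $a,b$. Such a core has $2n$ faces and
$3n-1$ nonroot edges. By Tutte's formula~\cite{Tut} the number of cores is
$2(4n-3)!/[n!\,(3n-1)!]\leq10^n$.

The smallest piece is a spike, made of two coinciding triangles. Separating it, I write
\begin{equation}
P(x)=yI(x)+R(x),\qquad I(x)=\int\d u\,\theta(u)\theta(u-x)\,\e^{-K|x\wedge u|}.
\label{spike}
\end{equation}
A spike on an edge of zero length costs no area, so $I(0)=1$ for any $K$. Most of the work below
consists in showing that the remainder $R$ is small at large $K$, even at the critical point.

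\section*{Three bounds from the area}

The first bound says that $I$ has a cusp at the origin. Let $u_\perp$ be the part of $u$ orthogonal
to $x$. Since $1-\e^{-st}\geq\min(1,s)(1-\e^{-t})$ for $s,t\geq0$, we have
\begin{equation}
I(x)\leq1-4c\,\rho(x),\qquad \rho(x)=\min(1,K|x|),\qquad
4c=\int\d u\,\theta(u)\big(1-\e^{-|u_\perp|}\big),
\label{cusp}
\end{equation}
with $0<c<1/4$ for $d\geq2$.

The second bound controls the dependence of any digon on $x$. For $K\geq4d$,
\begin{equation}
\big|\ln Z_D(x)-\ln Z_D(x')\big|\leq3Kn\,|x-x'|,\qquad |x|,|x'|\leq\tfrac12 .
\label{lip}
\end{equation}
It suffices to prove this for $h=|x-x'|\leq1/4$. Multiply the positions of all vertices by $1-2h$,
and then move $b$ from $(1-2h)x$ to $x'$, a distance of at most $2h$. No edge becomes longer than
one. The scaling does not increase the area, and the displacement changes the area of each of the
$2n$ faces by at most $h$. The Jacobian is $(1-2h)^{dn}\geq\e^{-4dnh}$. Hence
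$Z_D(x')\geq\e^{-(2K+4d)nh}Z_D(x)$, and exchanging $x$ and $x'$ gives \eqref{lip}.

The third bound suppresses large cores. Define
\begin{equation}
\eps=\int\d u\,\d v\,\theta(u)\theta(v)\,\e^{-K|u\wedge v|/2},\qquad
\|f\|=\Big(\int\theta\,f^{7/2}\Big)^{2/7}.
\end{equation}
For $d\geq2$, dominated convergence gives $\eps\to0$ as $K\to\infty$. List the nonroot edges of a
core, allowing one of them to appear twice, and attach to each entry a radial function $f_e\geq0$
supported in the unit ball. I claim that, uniformly in $x$,
\begin{equation}
\int\d X\,\e^{-KA}\prod_e f_e(X_e)\leq\eps^{n/63}\prod_e\|f_e\|\qquad(n\geq2).
\label{core}
\end{equation}

To see this, delete the root edge and merge $a$ with $b$. A set consisting of the merged vertex and
$i\geq1$ other vertices spans at most $(3i-1)+1$ entries of the list, because a simple planar graph on
$i+2$ vertices has at most $3i$ edges, one of which was the root. A set of $j\geq2$ other vertices
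spans at most $(3j-5)+1$ entries. Any $j$ vertices thus span at most $3(j-1)$ entries. By the theorem of
Nash-Williams~\cite{NW}, this is the condition for a multigraph to be a union of three edge-disjoint
forests.

Apply H\"older's inequality for the measure $\d X\prod_e\theta(X_e)$, with the exponent $7/2$ for each
forest and the exponent $7$ for $\e^{-KA}$. A forest can be completed to a spanning tree, whose edge
vectors serve as integration variables with unit Jacobian. The three forests therefore contribute at
most $\prod_e\|f_e\|$.

For the last factor I choose faces greedily, as in the construction of a triangular
cactus~\cite{CFFK}. Divide the vertices into classes, starting from $\{a,b\}$ and $n$ singletons.
As long as some face has its vertices in three different classes, select it and merge these classes.
Suppose this stops after $k$ steps. At most $3k+2$ vertices then lie in nonsingleton classes. No face
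contains two singletons, since it could otherwise be selected. For $n\geq2$ every vertex lies in at
least three of the $2n$ faces, so there are at most $2n/3$ singletons. Consequently
$n+2\leq3k+2+2n/3$, that is $k\geq n/9$.

Two edges from each selected face form a forest of the merged graph. Keeping only the areas of
these faces and integrating along a spanning tree gives
$\int\d X\prod_e\theta(X_e)\,\e^{-7KA}\leq\eps^k$. This proves \eqref{core}.
For $n=1$ the same argument applies once $x$ is also integrated over the unit ball, and it gives
$\eps^{1/7}\prod_e\|f_e\|$.

\section*{Estimates up to the critical point}

To work with finite sums, I temporarily keep only digons that have at most $N$ inner vertices and in
which no two vertices are joined by more than $M+1$ edges. Both conditions are inherited by subdigons.
The second relation in \eqref{SD} then becomes an upper bound on $P$, coefficient by coefficient in
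$y$, and the first one gives
\begin{equation}
G\leq\hat G\equiv\sum_{m=0}^MP^m,\qquad \dot G\leq\dot P\,\hat G^2 ,
\label{Ghat}
\end{equation}
where a dot means $y\,\partial/\partial y$. Let $r=\sup_x\dot R(x)$. It is a continuous nondecreasing
function of $y$ which vanishes at $y=0$.

\emph{A bound on $\hat G$ makes $r$ small.} Suppose that $y\leq2$, $r\leq1$ and $\|\hat G\|\leq B$,
with $B\geq1$. Then $\dot P\leq3$ and $\dot G\leq3\hat G^2$. In the derivative of \eqref{SD} the dot acts either
on $y^n$ or on one of the $3n-1$ factors $G$. In the latter case $\hat G^2$ is treated as an edge listed
twice. By \eqref{core}, the cores with $n\geq2$ contribute to $\dot P(x)$ at most
\begin{equation}
\sigma=\sum_{n\geq2}10n\,\big(20B^3\eps^{1/63}\big)^n .
\end{equation}
Adding the core with $n=1$, integrated over $x$, we get
$\int\dot P\leq\sigma'\equiv\sigma+14B^3\eps^{1/7}$.

The core with $n=1$ contributes to $R(x)$ at most
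$y\int\d u\,\e^{-K|x\wedge u|}[G(u)G(u-x)-\theta(u)\theta(u-x)]$. Since $G-\theta\leq\dot G$, its
contribution to $\dot R(x)$ is at most
\begin{equation}
4y\int\d u\,\dot G(u)G(u-x)\leq8\int\d u\,\dot P(u)\hat G(u)^2\hat G(u-x)
\leq8B^3\Big(\int\dot P^7\Big)^{1/7}\leq24B^3\sigma'^{\,1/7}.
\end{equation}
Altogether,
\begin{equation}
r\leq r_*,\qquad\int\dot P\leq r_*,\qquad r_*\equiv\sigma'+24B^3\sigma'^{\,1/7}.
\label{small}
\end{equation}
The number $r_*$ does not depend on $N$ or $M$, and it tends to zero as $K\to\infty$ at fixed $B$.

\emph{A small $r$ bounds $\hat G$.} Suppose that $r\leq c/3$. For $y\leq3/4$ we simply have
$P\leq5/6$ and $\hat G\leq6$, in any $d\geq2$.

For larger $y$, note that \eqref{lip} gives $|\nabla R|\leq3Kr$ when $K|x|\leq1$, while $R\leq r$
everywhere. Hence $R(x)\leq R(0)+3r\rho(x)$. Together with \eqref{cusp}, this shows that the cusp
survives in $P$:
\begin{equation}
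P(x)\leq P(0)-c\,\rho(x)\qquad(y\geq1/2).
\label{cuspP}
\end{equation}
Now let $d\geq4$, let $M$ be large, and assume in addition that
\begin{equation}
P(0)\leq1+\eta,\qquad\eta=\frac{\ln M}{8M}.
\label{eta}
\end{equation}
Where $\rho\geq2\eta/c$ we have $\hat G\leq2/(c\rho)$. The rest of the unit ball has volume at most
$(2\eta/c)^4$, and there $\hat G\leq(M+1)(1+\eta)^M\leq2M^{9/8}$. Since
$\int\theta\rho^{-7/2}\leq1+d/(d-7/2)\leq9$, we find
\begin{equation}
\|\hat G\|^{7/2}\leq9\,(2/c)^{7/2}+\big(2M^{9/8}\big)^{7/2}(2\eta/c)^4 .
\end{equation}
The last term is proportional to $M^{-1/16}\ln^4\!M$. Thus $\|\hat G\|\leq B$ for all $M\geq M_0$, where
$B\geq6$ and $M_0$ depend only on $d$. For $d=2,3$ I take $B=6$.

\emph{Closing the argument.} Fix this $B$ and take $K\geq4d$ so large that $r_*<c/3$. Increase $y$ from
zero. If $r$ ever reached $c/3$ within the ranges just considered, the second step would give
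$\|\hat G\|\leq B$, and the first would give $r<c/3$, a contradiction. Therefore \eqref{small} and
$\|\hat G\|\leq B$ hold, uniformly in $N$ and in $M\geq M_0$, in two cases:
\begin{itemize}
\item[(i)] $d\geq2$ and $y\leq3/4$;
\item[(ii)] $d\geq4$, $y\leq2$ and $P(0)\leq1+\eta$.
\end{itemize}
The truncation is removed by letting $M=N\to\infty$, with monotone convergence.

\section*{Branched polymers}

Let loops now be allowed, and give each inner vertex the weight $z$. Let $U(z)$ be the generating
function of triangulated disks bounded by a single loop. It does not depend on the position of the
boundary vertex. Let $\Gamma(x)$ be the generating function of digons with $a\neq b$ that may contain
loops.

The face adjacent to the boundary loop has zero area. Its other two sides are either loops, or they
join the boundary vertex to a new vertex and bound a digon. Hence
\begin{equation}
U=U^2+z\int\d x\,\Gamma(x).
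\end{equation}
A rooted triangulation of the sphere consists either of two such disks glued along a root loop, or
of a digon with its boundary edges glued together. Omitting the digon that is a single edge, we get
$\sum_{V\geq3}Z_Vz^{V-1}=U-z$.

Consider an outermost loop in a digon. The face outside it cannot have three loops as its sides,
since one of the other two would then enclose it. Its other two sides are thus parallel edges.
Deleting all outermost loops with their interiors, and collapsing these pairs of edges, leaves a
loopless digon. Conversely, each of the $3n+1$ edges of a loopless digon may be replaced by a
sequence of such faces, each carrying a filled loop at one of its two vertices. These faces have zero
area and impose no new constraint on the lengths. Every edge is therefore multiplied by
$\sum_j(2U)^j=1/s$, where $s=1-2U$. We obtain
\begin{equation}
U=\Phi(z,U)\equiv U^2+s^2W(z/s^3),\qquad W(y)=\sum_{n\geq0}w_ny^{n+1}.
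\label{Ueq}
\end{equation}
Since $U-U^2=(1-s^2)/4$, the solution has the parametric form
\begin{equation}
s=[1+4W(y)]^{-1/2},\qquad z=y\,[1+4W(y)]^{-3/2}.
\label{param}
\end{equation}

By (i) we have $\int\dot G\leq36r_*$ for $y\leq3/4$. Hence $W$ converges there, with $W=y+O(r_*)$
and $W'=1+O(r_*)$. The derivative $\d z/\d y$ has the sign of
\begin{equation}
1+4W-6yW'=1-\sum_{n\geq0}(6n+2)\,w_ny^{n+1}=1-2y+O(r_*).
\end{equation}
This function decreases strictly, and for large $K$ it vanishes at $y_*=1/2+O(r_*)<3/4$. Let $z_c$ and $U_c$
be the corresponding values of $z$ and $U$. At this point $\d z/\d y=0$ and $\d U/\d y>0$, so
differentiating \eqref{Ueq} gives $\partial_U\Phi=1$.

The function $\Phi$ has nonnegative Taylor coefficients, is nonlinear in $U$, and satisfies
$\Phi=\partial_U\Phi=0$ at the origin. It is analytic in a polydisk containing $(z_c,U_c)$, where
$\Phi=U$ and $\partial_U\Phi=1$. All the coefficients of $U(z)$ of order $z$ and higher are positive. Under these
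hypotheses $U$ has a unique dominant singularity, of square-root type, and its $V$th coefficient
is asymptotic to a constant times $z_c^{-V}V^{-3/2}$ (Theorem VII.3 of~\cite{FS}). This proves
\eqref{main1}. Equation \eqref{param} also gives $z_c\to1/(6\sqrt3)$ as $K\to\infty$.

\section*{Condensation without loops}

Let $d\geq4$, and let $y_c$ be the supremum of those $y$ for which the untruncated series obeys
$P(0)\leq1$. We have $y_c\geq3/4$ by (i) and $y_c\leq1$ because $P(0)\geq y$. By monotone convergence
$P(0)\leq1$ at $y_c$ itself, so (ii) applies there to every truncation.

Moreover, as long as \eqref{eta} holds and $3/4\leq y\leq2$, the truncated series obeys
$\partial_yP(0)=1+\dot R(0)/y\leq2$. This has two consequences. First, (ii) remains valid up to
$y=y_c+\eta/2$. Second, the untruncated $P(0)$ equals one at $y_c$. Indeed, if it were $1-2\delta$ with
$\delta>0$, all truncations would obey $P(0)\leq1$ up to $y_c+\delta$, contrary to the definition of $y_c$.
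Thus at $y=y_c$ the full series satisfies
\begin{equation}
P(0)=1,\qquad\dot P(0)\leq2,\qquad P(x)\leq1-c\,\rho(x).
\label{crit}
\end{equation}
In particular $y_c=1-R(0)\to1$ as $K\to\infty$.

Put $g_n(x)=y_c^nG_n(x)$. By $G=1+PG$, this is the renewal sequence generated by the terms of
$P(x)$ at $y_c$. Their sum is at most one, so $g_n(x)\leq1$ by induction. At $x=0$ they form a probability
distribution which has mean $\dot P(0)$ and gives positive weight to $n=1$. The renewal theorem~\cite{Fel} then states that
$g_n(0)\to1/\dot P(0)\geq1/2$. By \eqref{lip}, $g_n(x)\geq\e^{-3}g_n(0)$ for $|x|\leq1/(Kn)$.
Integrating over this ball gives, for large $n$,
\begin{equation}
y_c^nw_n\geq\tfrac14\,\e^{-3}(Kn)^{-d}.
\label{lower}
\end{equation}

For the upper bound I use the truncation method familiar from sums of heavy-tailed random
variables~\cite{Nag}. Take $M=\lfloor n/(64d)\rfloor$ and split $w_n=w_n'+w_n''$, where $w_n'$ comes from
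triangulations in which no two vertices are joined by more than $M$ edges. These open into digons
allowed by the truncation with $N=n$. Applying (ii) at $y_c+\eta/2$ gives
$(y_c+\eta/2)^nw_n'\leq\int\hat G\leq B$, and hence
\begin{equation}
y_c^nw_n'\leq B\,\e^{-n\eta/4}=B\,M^{-n/(32M)}\leq B\,M^{-2d}.
\label{upper1}
\end{equation}

A triangulation contributing to $w_n''$ has a bundle of more than $M$ parallel edges, which accounts for
at least $2M$ of its $6n$ oriented edges. Its weight does not depend on the choice of the root.
At the cost of a factor $3n/M$ we may therefore require the root to lie in such a bundle.
The digon then has at least $M$ pieces, and these digons are generated by $P^MG$. Since $g_j\leq1$ for all $j$,
the term of order $n$ in $P^MG$ is at most $P^M$ at $y=y_c$. Using \eqref{crit}, we get
\begin{equation}
y_c^nw_n''\leq\frac{3n}M\int\d x\,\theta(x)\,\e^{-cM\rho(x)}
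\leq\frac{3n}M\Big[\e^{-cM}+\frac{d!}{(cKM)^d}\Big].
\label{upper2}
\end{equation}
Equations \eqref{lower}--\eqref{upper2} prove \eqref{main2}.

They also show that $w_n'/w_n\to0$. With probability tending to one, a finite fraction of all edges
therefore join the same two vertices. This is a condensation of the kind known from the
balls-in-boxes model and from nongeneric random trees~\cite{cond}. The power $n^{-d}$ is the volume of
the region $|x|\lesssim1/n$ selected by the cusp of the area. A Gaussian spike, whose weight is smooth in
$x$, would select $|x|\lesssim n^{-1/2}$ instead.

The result persists when multiple edges are penalized by any finite amount. Give a weight
$0<\omega\leq1$ to every edge in excess of one between the same two vertices. Each piece then acquires the factor
$\omega$. After $\omega y$ is renamed $y$, a core in \eqref{SD} carries the factor $\omega^{1-n}$.
This only replaces $10^n$ by $(10/\omega)^n$ in the estimates, so $\gamma_0=2-d$ for $K\geq K_*(d,\omega)$.

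\section*{Comparison with minimal models}

Equation \eqref{kpz} refers to the area rather than to the number of vertices, but the two give the
same index. Let $\zeta$ stand for $z_c$ or $y_c$, and weight each vertex by $\zeta$. Then the total weight
of rooted surfaces of area larger than $A_0$ is
\begin{equation}
\asymp A_0^{\gamma_0-1}\qquad(A_0\to\infty).
\label{area}
\end{equation}
The upper bound follows from $A<V$. For the lower bound, note that $\zeta$ increases strictly with $K$.
Indeed, $z_c$ is the maximum of $z(y)$ in \eqref{param} over $y\leq3/4$, $y_c$ solves $P(0)=1$, and both
$W$ and $P(0)$ decrease strictly with $K$. Take $K'>K$. The surfaces with $A\leq\alpha V$ contribute to
$Z_V(K)$ at most $\e^{(K'-K)\alpha V}Z_V(K')$, which is an exponentially small fraction if $\alpha$ is small.
Summing over $V>A_0/\alpha$ gives \eqref{area}.

In $d=4$ neither ensemble therefore has the index $-1/3$ of the (4,3) model. Since both describe
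degenerate surfaces, it is useful to test the shifted formula also at a point where a continuum
description is not in doubt. Such a point is $d=-2$. As for the Gaussian action~\cite{KKM}, it is
defined by replacing $X$ by a pair of Grassmann variables, with
$u\cdot v\to\bar\psi_u\psi_v+\bar\psi_v\psi_u$.

Let a face with edge vectors $u,v$ have the weight $f\big(u^2v^2-(u\cdot v)^2\big)$, where $f$ is smooth
at zero and $f(0)f'(0)\neq0$. The area action corresponds to $f(t)=\exp(-\frac K2\sqrt{t+t_0})$, with an
arbitrarily small $t_0>0$ that makes the Taylor expansion possible. The cutoff $\theta$ is constant near
zero and drops out. Since $u^2v^2-(u\cdot v)^2=6\,\bar\psi_u\psi_u\bar\psi_v\psi_v$, the weight of the face is
\begin{equation}
f(0)+6f'(0)\,\bar\psi_u\psi_u\bar\psi_v\psi_v .
\end{equation}
The integral over the $V-1$ free vertices vanishes unless $V=2k+1$. It then picks $k$ faces, with two edges
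in each, and yields the squared determinant of the reduced incidence matrix of these $2k$ edges. This
is one if they form a spanning tree and zero otherwise. The chosen faces thus form a spanning
hypertree, in accordance with the general theorem of~\cite{CSS}. Summing over all rooted triangulations,
we get $Z_V=f(0)^{3k-2}[6f'(0)]^kN_k$, where $N_k$ counts the triangulations with such a hypertree.

I count them by cutting, as Mullin did for spanning trees~\cite{Mul}. The hypertree is a plane tree of
$k$ triangles. When rooted at one of their $3k$ outer corners, these trees have the generating
function ${\cal C}=1+t\,{\cal C}^3$, so there are $\binom{3k}k/(2k+1)$ of them. The complement is a $3k$-gon
triangulated without inner vertices, which is counted by a Catalan number. Finally, the root may be
any of the $12k-6$ oriented edges rather than one of the $3k$ corners. Hence
\begin{equation}
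N_k=\frac{4k-2}{k}\,\frac1{2k+1}\binom{3k}k\,\frac1{3k-1}\binom{6k-4}{3k-2}
\simeq{\rm const}\times432^k\,k^{-3}.
\end{equation}
We conclude that $\gamma_0=-1$ for every $K$ and $t_0$. This is the value of \eqref{kpz} with
$d_-=1$ and $d_+=25$, whereas the shifted barriers give $-(5+\sqrt{193})/12\approx-1.57$.

\section*{Final remarks}

The expectation of~\cite{Mak24} that the Nambu-Goto string has a real susceptibility index in four
dimensions becomes a theorem on the dynamical lattice, and it extends to all higher dimensions.
The mechanism, however, is a degeneration of the surface. The value of the index depends on whether
loops are admitted, so it is not a function of $d$ alone. At $d=-2$, where the continuum formulas
can be tested exactly, the barriers are not shifted.

These results show that the shifted formula is not a regularization-independent property of the area
action. They do not locate an error in the continuum calculation, which uses a different cutoff,
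and they do not exclude other critical points reached by tuning further couplings.

Several cases remain open. The threshold $K_*(d)$ given by the proof is very large, and I have no result
for $d\geq2$ below it. Triangulations with no multiple edges at all are not covered. Neither are loopless
triangulations in $d=2,3$. The reason for the last restriction is that a planar graph has up to three edges
per vertex, each with a critical weight of order $1/|x|$, and the proof needs a power of this weight
above the third to be integrable. Four is the lowest dimension in which that is so.

\end{document}
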